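\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Overlap Formula\\ for the Planted Spanning Tree Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A uniform spanning tree or a uniform Hamiltonian path is hidden in a randomly weighted complete graph by giving its edges unusually small weights. Moharrami, Moore and Xu used local weak convergence to express the limiting fraction of hidden edges found by the minimum spanning tree (MST) through fixed-point equations. We give an elementary proof that works entirely in the finite graph. Declare a small random fraction of the vertices to be anchors. With few exceptions, Kruskal's algorithm rejects an edge exactly when both endpoints are already connected to anchors, and the probability of this event follows from a law of large numbers for independent variables. No limiting tree, MST convergence theorem or giant component theorem is needed. The argument also gives the limiting mean weight of the MST, and it restores a factor missing from the equations originally stated for the uniform spanning tree.
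\end{abstract}

\section{Introduction}

In a planted problem, a combinatorial structure is hidden in a random graph, and one asks how much of it an estimator can find. The limiting fraction is known exactly in only a few models. For sparse planted structures the usual tool is local weak convergence~\cite{AS04}: one identifies an infinite random tree that describes the graph near a typical vertex, proves that the estimator converges together with the graph, and computes on the tree. Moharrami, Moore and Xu carried this out for planted matchings~\cite{MMX21} and then for planted spanning trees~\cite{MMX25}. This paper shows that the second problem can be solved directly.

\begin{definition}[Planted spanning tree model~\cite{MMX25}]~\\
{\bf Given:} An integer $n\ge2$ and probability distributions $P$ and $Q_n$ on $[0,\infty)$.\\
{\bf Observation:} The complete graph $G_n$ on $[n]$ with edge weights $W_e$. Conditionally on a hidden random spanning tree $M_n^*$, the weights are independent, with law $P$ on $M_n^*$ and law $Q_n$ elsewhere.\\
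{\bf Goal:} Estimate $M_n^*$ from the weights.
\end{definition}

The hidden tree is either a \emph{uniform spanning tree} or a \emph{uniform Hamiltonian path} of the complete graph. The distribution $P$ is fixed and has a continuous distribution function $F$. For the unplanted weights, put $\gamma_n(s)=Q_n([0,s))$ and assume\footnote{In~\cite{MMX25} the assumption is written as $nQ_n'(0)\to1$, and a footnote explains that the property used is convergence of the unplanted weights at a vertex to a rate-one Poisson process. That property is equivalent to~\eqref{eq:Q}. It holds, for example, if $Q_n$ has density $\rho(x/n)/n$ with $\rho$ continuous at $0$ and $\rho(0)=1$. Without some such regularity, the derivative at one point says nothing about $\gamma_n(s)$.}
\begin{equation}\label{eq:Q}
 n\gamma_n(s)\to s\qquad\text{for every } s\ge0 .
\end{equation}
The estimator is the minimum spanning tree $M_n$, with any ties broken by a fixed ordering of the edges. The quantities of interest are
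\[
 \mathrm{overlap}(M_n,M_n^*)=\frac{|M_n\cap M_n^*|}{n-1}
 \qquad\text{and}\qquad
 w(M_n)=\frac1{n-1}\sum_{e\in M_n}W_e .
\]

The proof of the overlap formula in~\cite{MMX25} first shows that $G_n$ converges locally to a tree assembled from the Poisson weighted infinite tree and copies of the local limit of $M_n^*$. It then invokes the MST convergence theorem of Aldous and Steele~\cite{AS04}, passes from a root vertex to a root edge, and computes extinction probabilities. Chen, Dhara and Lonkar~\cite{CDL26} recently took the same route for a tree planted in a sparse Erd\H{o}s--R\'enyi graph.

Our proof replaces the convergence theorem by a count: Kruskal's algorithm cannot merge two components that both contain anchors more often than there are anchors. It replaces the local limit by an exact description of the set of vertices connected to anchors. The planted tree enters only through the sizes of the pieces left when its heavy edges are deleted. Beyond Kruskal's algorithm and elementary probability, we use only two classical facts about counting labelled trees, both stated in Appendix~\ref{app:clusters}.

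The tools are borrowed, and our contribution is their combination. Random anchors are the ghost field of percolation theory (see~\cite{AB87}), and Kruskal's algorithm with several sources appears in~\cite{AB22}. The description of the anchored set is the threshold construction for epidemics of Sellke~\cite{Sel83} and Scalia-Tomba~\cite{ST85}. Its use with both local and global contacts goes back to Ball, Mollison and Scalia-Tomba~\cite{BMS97}. Finally, the scalar fixed-point equation that we reach is the one for the giant component of an Erd\H{o}s--R\'enyi graph added to a fixed graph, which Janson and Spencer~\cite{JS12} derived from the theory of inhomogeneous random graphs. We use no theorem from these papers.

\section{Limiting Overlap and Mean Weight of the MST}

\begin{theorem}\label{thm:main}
In both planted models,
\begin{equation}\label{eq:main}
 \lim_{n\to\infty}\E[\mathrm{overlap}(M_n,M_n^*)]
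 =\int_0^\infty\big(1-(1-p_-(s))(1-p_+(s))\big)\,dF(s),
\end{equation}
where $p_-=p_-(s)$ and $p_+=p_+(s)$ are defined as follows.
\begin{enumerate}[label=(\arabic*)]
\item \textbf{Uniform spanning tree:} $p_+=p_B$ and $p_-=p_U$, where $(p_B,p_U)$ is the coordinatewise smallest solution in $[0,1]^2$ of
\begin{equation}\label{eq:tree}
\begin{aligned}
 p_B&=e^{-s(1-p_U)}\,e^{-F(s)(1-p_B)},\\
 p_U&=e^{-s(1-p_U)}\,e^{-F(s)(1-p_B)}\,\big(1-F(s)+F(s)p_U\big).
\end{aligned}
\end{equation}
\item \textbf{Uniform Hamiltonian path:} $p_+=p_-=p$, where $(p,q)$ is the coordinatewise smallest solution in $[0,1]^2$ of
\begin{equation}\label{eq:path}
\begin{aligned}
 p&=e^{-s(1-q)}\big(1-F(s)+F(s)p\big),\\
 q&=e^{-s(1-q)}\big(1-F(s)+F(s)p\big)^2 .
\end{aligned}
\end{equation}
\end{enumerate}
Iterating either system from $(0,0)$ converges to its smallest solution.
\end{theorem}

This is Theorem~1 of~\cite{MMX25}, without the requirement that $P$ have a density and with one correction. The system displayed there has $e^{-(1-p_B)}$ where~\eqref{eq:tree} has $e^{-F(s)(1-p_B)}$. The factor $F(s)$ is the probability that a planted edge is lighter than $s$. It cannot be dropped: Appendix~\ref{app:factor} shows that the formula without it fails for every $P$. The corresponding system in~\cite[Theorem~1.1]{CDL26} does contain this factor.

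The same argument gives Theorem~2 of~\cite{MMX25}, the planted analogue of Frieze's $\zeta(3)$ theorem~\cite{Fri85}, with the same correction.

\begin{theorem}\label{thm:weight}
Let $\theta(s)=1-p_U(s)$ for the uniform spanning tree and $\theta(s)=1-q(s)$ for the uniform Hamiltonian path. If $P$ has a finite mean, then
\[
 \lim_{n\to\infty}\E[w(M_n)]
 =\int_0^\infty s\big(1-(1-p_-(s))(1-p_+(s))\big)\,dF(s)
 +\frac12\int_0^\infty s\big(1-\theta(s)^2\big)\,ds .
\]
\end{theorem}

\section{Proof of the Overlap and Mean Weight Formulas}

The last assertion of Theorem~\ref{thm:main} is immediate. Each system is given by a continuous nondecreasing map of $[0,1]^2$ into itself, so the iterates of $(0,0)$ increase to a solution that lies below all others. We prove~\eqref{eq:main} in three steps.
\begin{enumerate}
\item \textbf{Anchoring the MST:} We replace the event that the endpoints of an edge are connected to each other by the event that both are connected to anchors.
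\item \textbf{Clusters of the Planted Tree:} We find the sizes of the components formed by the light planted edges.
\item \textbf{Anchoring Probability:} We compute the probability of the new event from these sizes, and then let the density of anchors tend to zero.
\end{enumerate}

Write $T=M_n^*$. Let $G(s)$ be the graph of edges of weight less than $s$, and let $M(s)=M_n\cap G(s)$, which is the minimum spanning forest of $G(s)$. On average $(n-1)(1-F(t))$ planted edges have weight at least $t$. Hence it suffices to fix $t$ with $F(t)<1$, prove
\begin{equation}\label{eq:goal}
 \frac{\E|M(t)\cap T|}{n-1}\longrightarrow
 \int_0^t\big(1-(1-p_-(s))(1-p_+(s))\big)\,dF(s),
\end{equation}
and let $F(t)\uparrow1$.

Next, add an unplanted edge with an independent $Q_n$ weight in parallel to each edge of $T$. This adds $(n-1)\gamma_n(t)=O(1)$ edges to $G(t)$ on average, and each of them changes $M(t)$ by at most one insertion and one deletion. So we may prove~\eqref{eq:goal} in this multigraph. There the unplanted edges of $G(s)$ form an Erd\H{o}s--R\'enyi graph with edge probability $\gamma_n(s)$, independent of $T$ and its weights.

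\subsubsection*{Step 1: Anchoring the MST.}

Fix $\eps\in(0,1)$ and make each vertex an \emph{anchor} independently with probability $\eps$. A vertex is \emph{anchored at level $s$} if its component in $G(s)$ contains an anchor. An edge $e$ is \emph{anchored} if both of its endpoints are anchored at level $W_e$. Large sets rarely avoid the anchors, which we use in the form
\begin{equation}\label{eq:small}
 k(1-\eps)^k\le\sum_{j=0}^{k-1}(1-\eps)^j\le\frac1\eps .
\end{equation}

Let $e=uv$ be a uniformly chosen edge of $T$, with its endpoints in random order, and put
\[
 h_{n,\eps}(s)=\prob(e\text{ is anchored}\mid W_e=s).
\]
Given $W_e=s$, the planted edges of $G(s)$ form a forest $H$, obtained from $T$ by deleting $e$ and keeping each other edge independently with probability $a=F(s)$. We call the components of $H$ \emph{clusters} and write $C_w$ for the cluster of $w$. Since $T$ is a tree, $C_u\ne C_v$. Conditioning on $H$ will always include conditioning on $(u,v)$.

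\begin{lemma}\label{lem:anchor}
$\displaystyle
 \left|\frac{\E|M(t)\cap T|}{n-1}-\int_0^t\big(1-h_{n,\eps}(s)\big)\,dF(s)\right|
 \le\frac{\eps n}{n-1}+\frac{\gamma_n(t)}{\eps^2}.$
\end{lemma}

\begin{proof}
The two terms on the left are $\prob(W_e<t,\ e\in M_n)$ and $\prob(W_e<t,\ e\text{ is not anchored})$. There are two ways for these events to differ.

First, $e$ may be an anchored edge of $M_n$. Kruskal's algorithm scans the edges in increasing order and accepts those that join different components. Whenever it accepts an anchored edge, the number of components containing an anchor drops by one. This number starts at the number of anchors and never increases. Thus $M_n$ has at most $\eps n$ anchored edges on average, and $e$ is one of them with probability at most $\eps n/(n-1)$.

Second, $e$ may be neither anchored nor in $M_n$. Condition on $W_e=s<t$. As $F$ is continuous, we may assume that no other edge has weight $s$. Then $u$ and $v$ lie in one component of $G(s)$, and this component has no anchor. Let $D$ be the component of $u$ after the vertices of $C_v$ are removed from $G(s)$. Some unplanted edge of $G(s)$ must join $D$ to $C_v$, and $D\cup C_v$ contains no anchor. Given $H$, the set $D$ is independent of the anchors and of the unplanted edges that meet $C_v$. So, given $H$ and $D$, the probability of this outcome is at most
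\[
 \gamma_n(s)\,|D|\,|C_v|\,(1-\eps)^{|D|+|C_v|}\le\gamma_n(t)/\eps^2
\]
by~\eqref{eq:small}.
\end{proof}

\subsubsection*{Step 2: Clusters of the Planted Tree.}

The next lemma is all that we need to know about $T$. It involves no unplanted edges, and Appendix~\ref{app:clusters} proves it by a direct count.

\begin{lemma}\label{lem:clusters}
For $a\in[0,1)$ there are generating functions $g,g_-,g_+$ of probability distributions on $\{1,2,\dots\}$ such that, for each $z\in(0,1)$,
\begin{enumerate}[label=(\alph*)]
\item $\frac1n\sum_{w}z^{|C_w|}\to g(z)$ in probability, also when $e$ is treated like every other edge of $T$;
\item $\E\big[(1-z^{|C_u|})(1-z^{|C_v|})\big]\to(1-g_-(z))(1-g_+(z))$.
\end{enumerate}
Their values at any $z\in[0,1]$ satisfy
\begin{align}
 \text{spanning tree:}\quad& g_+=z\,e^{-a(1-g_+)}, && g=g_+(1-a+ag), && g_-=g;\label{eq:gtree}\\
 \text{Hamiltonian path:}\quad& g_+=z(1-a+ag_+), && g=z(1-a+ag_+)^2, && g_-=g_+.\label{eq:gpath}
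\end{align}
\end{lemma}

The left sides of (a) and (b) are monotone in $z$ and the limits are continuous. Hence $z$ may be replaced on the left by any sequence tending to $z$.

\subsubsection*{Step 3: Anchoring Probability.}

Fix $s\le t$, take $a=F(s)$ in Lemma~\ref{lem:clusters}, and define
\[
 f_\eps(x)=1-g\big((1-\eps)e^{-sx}\big),\qquad x\ge0 .
\]
This function is continuous, nondecreasing and concave, because $g$ has nonnegative coefficients. Also $f_\eps(0)\ge\eps>0$ and $f_\eps(1)\le1$. It therefore has exactly one fixed point $\theta_\eps$ in $[0,1]$, and $\theta_\eps>0$. Put $z_\eps=(1-\eps)e^{-s\theta_\eps}$.

\begin{lemma}\label{lem:prob}
$h_{n,\eps}(s)\to(1-g_-(z_\eps))(1-g_+(z_\eps))$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Condition on $W_e=s$ and on $H$. Give each vertex its own sequence of independent coins with success probability $\gamma_n(s)$. For $k\ge0$, let $A_k$ be the union of the clusters that contain either an anchor or a vertex with a success among its first $k$ coins.

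The following search finds the vertices anchored at level $s$. Initially $A_0$ is discovered. In round $k\ge1$, pick the least discovered vertex not picked before, and ask for each undiscovered $w$ whether an unplanted edge of $G(s)$ joins the two. The clusters of the neighbours found in this way become discovered. No pair is queried twice, so we may let the $k$th coin of $w$ answer the query about $w$ in round $k$. By induction, the discovered set after round $k$ is then $A_k$. The search ends when every discovered vertex has been picked. If this takes $\tau$ rounds, then
\begin{equation}\label{eq:tau}
 \text{the set of anchored vertices is }A_\tau,\qquad\text{and}\qquad|A_\tau|=\tau .
\end{equation}

For a deterministic $k$, the clusters belong to $A_k$ independently, and a cluster $C$ is left out with probability $y_k^{|C|}$, where $y_k=(1-\eps)(1-\gamma_n(s))^k$. By~\eqref{eq:small},
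\[
 \E\big[|A_k|\bigm|H\big]=n-\sum_w y_k^{|C_w|},\qquad
 \operatorname{Var}\big(|A_k|\bigm|H\big)\le\sum_C|C|^2(1-\eps)^{|C|}\le\frac n\eps .
\]
Take $k=\lfloor xn\rfloor$ with $x\ge0$ fixed. Then $y_k\to z:=(1-\eps)e^{-sx}$ by~\eqref{eq:Q}. Chebyshev's inequality, Lemma~\ref{lem:clusters} and $C_u\neq C_v$ give
\begin{align}
 |A_{\lfloor xn\rfloor}|/n&\to f_\eps(x)\quad\text{in probability},\label{eq:lln}\\
 \prob\big(u,v\in A_{\lfloor xn\rfloor}\big)
 =\E\big[(1-y_k^{|C_u|})(1-y_k^{|C_v|})\big]&\to(1-g_-(z))(1-g_+(z)).\label{eq:pair}
\end{align}
The left side of~\eqref{eq:lln} is monotone in $x$ and the limit is continuous, so the convergence is uniform on $[0,1]$. With~\eqref{eq:tau}, this gives $f_\eps(\tau/n)-\tau/n\to0$ in probability. Since the fixed point is unique, $\tau/n\to\theta_\eps$ in probability. Thus, for each $\delta\in(0,\theta_\eps)$,
\[
 A_{\lfloor(\theta_\eps-\delta)n\rfloor}\subseteq A_\tau\subseteq A_{\lfloor(\theta_\eps+\delta)n\rfloor}
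\]
with probability tending to one. Apply~\eqref{eq:pair} at $x=\theta_\eps\pm\delta$ and let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The continuous function $f_0(x)=1-g(e^{-sx})$ fixes $0$, so it has a largest fixed point $\theta$ in $[0,1]$. Since $f_\eps(\theta)\ge\theta$ and $f_\eps(1)\le1$, we have $\theta_\eps\ge\theta$. Every limit point of $\theta_\eps$ as $\eps\to0$ is a fixed point of $f_0$. Hence $\theta_\eps\to\theta$ and $z_\eps\to e^{-s\theta}$.

For a given $z\in[0,1]$, the equations~\eqref{eq:gtree} determine first $g_+$ and then $g$ uniquely in $[0,1]$, since each right side has slope in $[0,a]$ in the unknown being determined and $a<1$. The same is true of~\eqref{eq:gpath}. Now~\eqref{eq:tree} says that $(p_B,p_U)$ solves~\eqref{eq:gtree} with $z=e^{-sx}$ and $x=1-p_U$. Likewise~\eqref{eq:path} says that $(p,q)$ solves~\eqref{eq:gpath} with $z=e^{-sx}$ and $x=1-q$. In either model, the solutions are therefore exactly the pairs
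\[
 \big(g_+(e^{-sx}),\,g(e^{-sx})\big)\qquad\text{with }x\in[0,1]\text{ and }x=f_0(x).
\]
The smallest pair comes from the largest $x$. So $\theta$ is the quantity $\theta(s)$ of Theorem~\ref{thm:weight}, and $p_\pm(s)=g_\pm(e^{-s\theta})$. Lemma~\ref{lem:prob} now yields
\[
 \lim_{\eps\to0}\lim_{n\to\infty}h_{n,\eps}(s)=(1-p_-(s))(1-p_+(s)).
\]
Let $n\to\infty$ and then $\eps\to0$ in Lemma~\ref{lem:anchor}. Bounded convergence gives~\eqref{eq:goal}.
\end{proof}

For the mean weight we apply the same steps to an unplanted edge.

\begin{proof}[Proof of Theorem~\ref{thm:weight}]
Adding independent uniform variables on $[0,1/n]$ to the unplanted weights preserves~\eqref{eq:Q} and changes $w(M_n)$ by at most $1/n$. So we may assume that there are no ties.

Fix $t$ with $F(t)<1$. Choose $e=uv$ uniformly among the $\binom n2$ unplanted edges of the multigraph, and let $\tilde h_{n,\eps}(s)$ be the probability that $u$ and $v$ are both anchored at level $s$ when $e$ is deleted. The forest $H$ now keeps every edge of $T$ with probability $F(s)$, and it is independent of $(u,v)$. Hence Lemma~\ref{lem:clusters}(a) gives (b) with limit $(1-g(z))^2$. It also shows that $|C_u|$ is tight, so that $C_u=C_v$ has probability $o(1)$ at level $t$, and thus uniformly over levels $s\le t$. Deleting $e$ alters $G(s)$ only with probability $\gamma_n(s)=o(1)$. As $n\gamma_n(t)=O(1)$, the proofs of Lemmas~\ref{lem:anchor} and~\ref{lem:prob} give
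\[
 \left|\frac{\E|M(t)\setminus T|}{n-1}-\frac n2\int_{[0,t)}\big(1-\tilde h_{n,\eps}\big)\,dQ_n\right|\le\eps+o(1),
 \qquad
 \tilde h_{n,\eps}(s)\to(1-g(z_\eps))^2=\theta_\eps^2 .
\]
The function $\tilde h_{n,\eps}$ is nondecreasing in $s$. Bounding it above and below by step functions and using~\eqref{eq:Q}, we see that the integral term tends to $\frac12\int_0^t(1-\theta_\eps^2)\,ds$. Let $\eps\to0$ and add~\eqref{eq:goal}. With or without the parallel edges, we obtain
\[
 \frac{\E|M(t)|}{n-1}\to\nu([0,t)),\qquad\text{where}\quad
 d\nu=\big(1-(1-p_-)(1-p_+)\big)\,dF+\tfrac12(1-\theta^2)\,ds .
\]

The number of edges in $M_n\setminus M(t)$ is one less than the number of components of $G(t)$. It is therefore at most the number of planted edges of weight at least $t$, and so
\[
 r_n(t):=\frac{\E|M_n\setminus M(t)|}{n-1}\le1-F(t)\qquad\text{for all }t\ge0 .
\]
Letting $n\to\infty$ and then $F(t)\uparrow1$ shows that $\nu$ has mass one on $\{F<1\}$. It has no mass on $\{F=1\}$, because there the iteration from $(0,0)$ keeps $p_U$ or $q$ at zero, so that $\theta=1$. Hence $r_n(t)\to\nu([t,\infty))$ for every $t$. Since $1-F$ is integrable, dominated convergence gives
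\[
 \E[w(M_n)]=\int_0^\infty r_n(t)\,dt\longrightarrow\int_0^\infty\nu([t,\infty))\,dt=\int_0^\infty s\,d\nu(s).\qedhere
\]
\end{proof}

\section{Conclusions and Open Problems}

The limiting overlap and mean weight of the MST depend on the planted tree only through its cluster sizes, so the method applies to any planted tree for which parts (a) and (b) of Lemma~\ref{lem:clusters} can be checked. Moreover, the proof of Theorem~\ref{thm:main} uses~\eqref{eq:Q} one level at a time. If instead $n\gamma_n(s)\to\Lambda(s)<\infty$ whenever $F(s)<1$, it goes through with $e^{-\Lambda(s)(1-p_U)}$ and $e^{-\Lambda(s)(1-q)}$ as the first factors in~\eqref{eq:tree} and~\eqref{eq:path}. The case $F(s)=s$ and $\Lambda(s)=cs$ on $[0,1]$ is~\cite[Theorem~1.1]{CDL26}.

We have not tried to find the rate of convergence, for which one would let $\eps$ depend on $n$. The argument is also tied to the greedy structure of the MST, and it does not address the question raised in~\cite{MMX25} of the best overlap achievable by any estimator.

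\appendix

\section{Proof of Lemma~\ref{lem:clusters}}\label{app:clusters}

If $a=0$, all clusters are single vertices and $g=g_\pm=z$. Assume $a>0$. Let $H^\circ$ be the forest in which every edge of $T$, including $e$, is kept independently with probability $a$, so that $H=H^\circ-e$. Deleting one edge changes $\sum_wz^{|C_w|}=\sum_C|C|z^{|C|}$ by at most $2\max_kkz^k=O(1)$. Clusters with more than $K$ vertices contribute at most $nz^K$ to this sum. For (a), it therefore suffices to show that, for each $k$, the fraction of vertices in $k$-vertex components of $H^\circ$ tends in probability to the coefficient of $z^k$ in $g$.

\paragraph{Uniform Hamiltonian path.}
Walk along the path from a given vertex in a given direction. The number of kept edges crossed before the first missing edge is geometric, with generating function $\sigma(z)=(1-a)/(1-az)$, unless the path ends first. From a uniformly chosen vertex or edge, this exception has probability $o(1)$. A vertex's component in $H^\circ$ consists of the vertex and two independent runs of this kind. The clusters $C_u$ and $C_v$ each consist of one vertex and one run, and these two runs are independent. So put $g=z\sigma^2$ and $g_\pm=z\sigma$. Then (b) holds, the fractions above have the right limiting means, and $\sigma=1-a+az\sigma$ gives~\eqref{eq:gpath}. Whether a vertex lies in a $k$-vertex component depends only on the $k$ nearest edges on each side. Hence each fraction has variance $O(k/n)$, which proves (a).

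\paragraph{Uniform spanning tree.}
The forest $H^\circ$ is a well-studied object (see Pitman~\cite{Pit99}). We derive what we need from two classical facts.
\begin{itemize}
\item \emph{Cayley's formula, in its form for forests}~\cite{Moo70}. Let $\psi$ be a forest on $[n]$ with $|\psi|$ edges, and let $\pi(\psi)$ be the product of its component sizes. Then exactly $\pi(\psi)\,n^{n-2-|\psi|}$ trees on $[n]$ contain $\psi$.
\item \emph{The tree function}~\cite{CGHJK96}. The series $R(x)=\sum_{k\ge1}k^{k-1}x^k/k!$ has radius of convergence $\exp(-1)$, and $R(y\exp(-y))=y$ for $y\in[0,1)$.
\end{itemize}
Let $b_k=(ak)^{k-1}e^{-ak}/k!$ be the Borel weights, and put
\[
 g_+(z)=\sum_{k\ge1}b_kz^k=\frac{R(ae^{-a}z)}a,\qquad
 g(z)=g_-(z)=(1-a)\sum_{k\ge1}kb_kz^k .
\]
The second fact gives $g_+(1)=1$ and $g_+=ze^{-a(1-g_+)}$. Differentiating the latter gives $g=(1-a)zg_+'=(1-a)g_+/(1-ag_+)$. Hence $g(1)=1$ and~\eqref{eq:gtree} holds.

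By the first fact,
\begin{equation}\label{eq:forest}
 \prob(H^\circ=\psi)=\pi(\psi)\,(a/n)^{|\psi|}(1-a)^{n-1-|\psi|}.
\end{equation}
These probabilities sum to one for all $n$ and $a$. By homogeneity, for $x,y>0$,
\[
 \sum_{\psi\text{ a forest on }[N]}\pi(\psi)\,x^{|\psi|}y^{N-1-|\psi|}=(Nx+y)^{N-1}.
\]
Fix $r$ vertex-disjoint trees with sizes $k_1,\dots,k_r$ and total size $m<n$. Sum~\eqref{eq:forest} over the forest on the remaining vertices, using this identity with $N=n-m$, $x=a/n$ and $y=1-a$. The probability that all $r$ trees are components of $H^\circ$ comes out as
\begin{equation}\label{eq:trees}
 \Big(1-\frac{am}n\Big)^{n-m-1}\prod_{i=1}^r(1-a)k_i\Big(\frac an\Big)^{k_i-1}
 \ \sim\ \prod_{i=1}^r(1-a)k_i\,e^{-ak_i}\Big(\frac an\Big)^{k_i-1}.
\end{equation}

Let $N_k$ be the number of $k$-vertex components of $H^\circ$. The complete graph contains $\binom nkk^{k-2}$ trees with $k$ vertices. So~\eqref{eq:trees}, with $r=1$ and $r=2$, gives
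\[
 \E N_k\sim n(1-a)b_k,\qquad \E[N_k(N_k-1)]\sim\big(n(1-a)b_k\big)^2 .
\]
By Chebyshev's inequality, $kN_k/n\to(1-a)kb_k$ in probability. This proves (a).

For (b), note that $(H,u,v)$ is independent of the event $e\in H^\circ$, which has probability $a$. On this event, the component of $e$ in $H^\circ$ consists of $C_u$ and $C_v$, rooted at $u$ and $v$, together with the edge between the roots. The number of ordered pairs of disjoint rooted trees of sizes $k$ and $l$ is asymptotic to $n^{k+l}k^{k-1}l^{l-1}/(k!\,l!)$. Each oriented edge of $T$ is chosen as $(u,v)$ with probability $1/(2(n-1))$. By~\eqref{eq:trees} with $r=1$,
\begin{align*}
 \prob(|C_u|=k,\ |C_v|=l)
 &\sim\frac1{2an}\cdot\frac{n^{k+l}k^{k-1}l^{l-1}}{k!\,l!}\cdot(1-a)(k+l)\,e^{-a(k+l)}\Big(\frac an\Big)^{k+l-1}\\
 &=\tfrac12\,(1-a)kb_k\cdot b_l+\tfrac12\,b_k\cdot(1-a)lb_l .
\end{align*}
Thus $(|C_u|,|C_v|)$ converges in distribution to a pair of independent variables with generating functions $g_-$ and $g_+$, listed in random order. This proves (b).\qed

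\section{The Missing Factor in the Fixed Point Equations}\label{app:factor}

The recursion in Step~3 of~\cite[Section~3]{MMX25} uses a Poisson number, with mean $1$, of planted children off the infinite path. It does not discard those attached by an edge of weight at least $s$. Discarding them lowers the mean to $F(s)$ and gives~\eqref{eq:tree}. We check that this changes the value of~\eqref{eq:main} for every $P$.

Let $s>0$ and $a=F(s)\in(0,1)$, as is the case for $P$-almost every $s$. Let $(\tilde p_B,\tilde p_U)$ be the smallest solution of~\eqref{eq:tree} with $e^{-(1-p_B)}$ in place of $e^{-a(1-p_B)}$. This replacement decreases both right sides, so iteration from $(0,0)$ gives $\tilde p_B\le p_B$ and $\tilde p_U\le p_U$. Eliminating the second unknown from the modified system leaves
\[
 x=\exp\Big(-(1-x)\Big(1+\frac s{1-ax}\Big)\Big).
\]
The right side is positive at $x=0$, and at $x=1$ it equals $1$ and has slope greater than $1$. So there is a root in $(0,1)$, and $\tilde p_U\le\tilde p_B<1$. Since $a<1$, it follows that
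\[
 \tilde p_B=e^{-s(1-\tilde p_U)-(1-\tilde p_B)}<e^{-s(1-p_U)-a(1-p_B)}=p_B .
\]
Hence $(1-\tilde p_U)(1-\tilde p_B)>(1-p_U)(1-p_B)$, and the system without the factor gives a value strictly below the true limit.

The omission appears to affect the displayed formulas of~\cite{MMX25} and not its numerical data. For exponential $P$ with mean $4.418627$, a rough numerical integration of~\eqref{eq:main} using~\eqref{eq:tree} gives $0.282$, and Table~1 of~\cite{MMX25} lists $0.282288$. No proof above relies on this comparison.

\end{document}
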